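# Universal bounds linking magnetic susceptibility and entanglement in conventional and exotic superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a parameter-free mapping from magnetic susceptibility to single-site entanglement in the attractive Hubbard model at zero temperature. The first field moment of the susceptibility bounds the entanglement of the chain from both sides, at every interaction, filling and polarization. The relative error is controlled by a function of the interaction alone and vanishes at strong coupling. This provides the universal relation that was missing for polarized superfluids. For unpolarized superfluids we extend the mapping to homogeneous bipartite lattices in any dimension. We also prove that the linear law previously fitted to finite chains cannot be exact on any interval of interactions.

## I. Introduction

Entanglement has become a standard diagnostic of correlated matter [1]. For lattice fermions, the entanglement between one site and the rest of the system detects quantum phase transitions [2]. It has also been used to characterize polarized superfluids of the Fulde–Ferrell–Larkin–Ovchinnikov (FFLO) type [3].

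Direct measurements of entanglement entropies require a high degree of microscopic control [4], which motivates relations to response functions. The static magnetic susceptibility $\chi$ is an entanglement witness in spin systems [5], and dynamic susceptibilities determine the quantum Fisher information [6].

For the Hubbard chain, Larsson and Johannesson showed that $\chi$ governs the singularities of the single-site entropy $S$ at the critical fields [7]. França and Capelle constructed $\chi(S)$ numerically for the repulsive half-filled case [8]. The closest work is that of Arisa and França [9], whose data for 80-site chains with $U\lesssim-2t$ show a linear dependence between the two quantities. At zero polarization they proposed

$$S=S_{\min}(n)+\frac{0.032-\chi}{0.029},\tag{1}$$

and they left open the existence of a universal relation for polarized systems. Equation (1) has fitted constants and no error estimate.

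Here we replace Eq. (1) by two-sided inequalities. The quantity that is asymptotically linear in the susceptibility is an eigenvalue of the single-site density matrix, and this eigenvalue fixes $S$. The inequalities hold for all $U<0$. They cover every polarization in one dimension and, at zero polarization, every dimension.

## II. Theoretical Model and Analytical Methods

We set $t=1$ and $u=-U>0$, so that

$$\hat H=\hat T-u\sum_i\hat n_{i\uparrow}\hat n_{i\downarrow},\qquad \hat T=-\sum_{\langle ij\rangle\sigma}(\hat c^\dagger_{i\sigma}\hat c_{j\sigma}+\text{h.c.}).$$

There are $L$ sites, with density $n$, magnetization $m=n_\uparrow-n_\downarrow$ and polarization $P=m/n$. By symmetry we take $0\le m<n\le1$. The minority density is $p=(n-m)/2$.

Let $w$ be the probability that a site holds a lone minority fermion. In a homogeneous ground state,

$$S=\mathcal S(w)\equiv-\sum_\alpha w_\alpha\log_2w_\alpha,\qquad (w_\downarrow,w_\uparrow,w_2,w_0)=(w,\;m+w,\;p-w,\;1-p-m-w).\tag{2}$$

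The function $\mathcal S$ is concave, and it increases up to $w_*=p(1-p-m)$. The uniform mixture of noninteracting ground states has $w=w_*$ and minimal kinetic energy, so the variational principle gives $w\le w_*$. Bounds on $w$ are therefore bounds on $S$. We write $S_{\min}=\mathcal S(0)$, which at $m=0$ is the function in Eq. (1).

A Zeeman term $-h(N_\uparrow-N_\downarrow)$ defines $\chi(h)=\partial m/\partial h$ at fixed $n$. For $0<m<n$ this equals $(\partial^2e/\partial m^2)^{-1}$, where $e$ is the energy per site. It is the susceptibility of Ref. [9] up to a factor $L$. On a finite lattice, $\chi\,dh$ stands for the magnetization steps. We denote by $h_c$ the field at which magnetization first appears.

Our central quantity is the shifted first moment

$$G=e_F(m)-e_F(n)+\int_{h}^{\infty}\Big(h'-\frac u2\Big)\chi(h')\,dh'.\tag{3}$$

Here $h$ is the field producing $m$, with $h=0$ for $m=0$. The function $e_F(n)$ is the energy per site of free spinless fermions, equal to $-(2/\pi)\sin\pi n$ for the chain.

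Since the saturated state is noninteracting, $\int h'\chi\,dh'=e_F(n)-e$. Define $\tilde e=e+up$. This is the ground-state energy per site of $\hat T+u\hat D$, where $\hat D=\sum_i\hat n_{i\downarrow}(1-\hat n_{i\uparrow})$. Then

$$G=e_F(m)-\tilde e,\qquad w=-\partial G/\partial u,\tag{4}$$

and $G$ is convex in $u$. The derivative requires data at several interactions. Our aim is to determine $w$ from data at a single one.

A particle-hole transformation of the majority spin turns $\hat T+u\hat D$ into the repulsive model, with density $\nu=1-m$, minority density $p$ and double occupancy $w$. We take the infinite chain to be described, as usual, by the Lieb–Wu equations [10,11]:

$$\rho(k)=\frac1{2\pi}+\cos k\,(a*\sigma)(x),\qquad \sigma+a*a*\sigma=[\rho],\tag{5}$$

with $\int\rho=\nu$, $\int\sigma=p$ and $\tilde e=-2\int\rho\cos k\,dk$. The notation is

$$x=\sin k,\qquad\gamma=\frac u4,\qquad a(x)=\frac{\gamma/\pi}{x^2+\gamma^2},\qquad [g](\lambda)=\int_{-Q}^Qa(\lambda-x)\,g(k)\,dk.$$

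The densities are supported on $|k|\le Q\le\pi$ and $|\lambda|\le B$, and both are positive there [11]. We work with $n<1$, so that $B$ is finite. The case $n=1$ follows by continuity and the convexity of $G$.

Eliminating $\rho$ gives

$$(1+\mathcal N)\sigma=\frac{[1]}{2\pi},\qquad \mathcal N(\lambda,\lambda')=\int_{|y|>\sin Q}a(\lambda-y)\,a(y-\lambda')\,dy.\tag{6}$$

The kernel $\mathcal N$ is nonnegative both pointwise and as an operator on $[-B,B]$.

We also need $\sigma_y=(1+\mathcal N)^{-1}a(\cdot-y)$. Following Lieb and Wu [11], we extend its equation to the real line and invert $1+a*a$:

$$\sigma_y=\sum_{j\ge0}\mathcal W^js(\cdot-y),\qquad s(\lambda)=\frac1{4\gamma\cosh\beta\lambda},\qquad\beta=\frac{\pi}{2\gamma}.\tag{7}$$

The operator

$$\mathcal Wg=s*\big\{a*(1_{|\lambda|>B}\,g)+1_{|x|<\sin Q}\;a*(1_{|\lambda|<B}\,g)\big\}$$

preserves positivity and has sup-norm at most $1/2$. Thus $\sigma_y(\lambda)$, as a function of $y$, is a positive superposition of translates of $s$.

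## III. Results

We begin with the infinite chain. For **every** interaction $u>0$, filling and polarization,

$$\boxed{\;\vartheta(u)\,\frac Gu\;\le\;w\;\le\;\frac Gu\;}\tag{8}$$

where

$$\vartheta(u)=\frac{1-\ell(u)}{(1+12/u^2)(1+2/u+5/u^2)},\qquad \ell(u)=\min\Big\{\frac12,\;\frac{6.1\,(u^2+16)}{u^4}\Big\}.$$

Put $w_G=\min\{G/u,w_*\}$. Concavity and monotonicity of $\mathcal S$ turn Eq. (8) into

$$\vartheta(u)\le\frac{S-S_{\min}}{\mathcal S(w_G)-S_{\min}}\le1.\tag{9}$$

The function $\vartheta=1-2/u+O(u^{-2})$ depends on neither $n$ nor $P$. Conventional, FFLO and strongly polarized chains therefore obey the same law, $S\simeq\mathcal S(w_G)$, with a uniform error bound.

At moderate coupling a second lower bound is useful:

$$w\ge\frac{G^2}{\big(\sqrt A+\sqrt{A-uG}\big)^2},\qquad A=4\nu\,\epsilon_H\Big(\nu-\frac{\sin2\pi\nu}{2\pi}\Big).\tag{10}$$

Here $A=\lim_{u\to\infty}uG$ is the known strong-coupling coefficient [12]. The factor $\epsilon_H=\langle\frac14-\mathbf S_i\cdot\mathbf S_{i+1}\rangle$ refers to the Heisenberg ground state with a fraction $p/\nu$ of reversed spins. At $n=1$ it equals $\ln2$ for every $P$.

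For the conventional superfluid, $P=0$, we obtain the tighter interval

$$\frac{G}{\sqrt{u^2+40}}\le w\le\frac{G}{u+2G/n}.\tag{11}$$

Its relative width is $O(u^{-2})$. For example, the known half-filled energies [10] give $G=0.5737$ at $u=4$ and $G=0.3275$ at $u=8$. Equation (11) then gives $1.61\le S\le1.77$ and $1.34\le S\le1.39$, respectively.

The unpolarized mapping does not need integrability. Consider any finite connected bipartite lattice whose sites are all equivalent, with coordination number $z$ and $P=0$. Let $\chi_{\rm loc}$ be the static response of $\hat m_i=\hat n_{i\uparrow}-\hat n_{i\downarrow}$ to a field on site $i$. With $\Lambda=\sqrt{u^2+4z(z+3)}$, for all $u>0$,

$$(4h_c-u)\,w\le G\le\Lambda w,\qquad\quad \tfrac12h_c\,\chi_{\rm loc}\le w\le\tfrac18(u+\Lambda)\,\chi_{\rm loc}.\tag{12}$$

Grover [13] proved that $h_c\ge\sqrt{(u/2-z)^2-2z^2}$ when $u>2(1+\sqrt2)z$, for particle numbers selected by a chemical potential. For these, Eq. (12) gives

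$$w=\frac Gu\,[1+O(z/u)]=\frac{u\chi_{\rm loc}}4\,[1+O(z/u)],$$

uniformly in size and filling. The last form estimates the entanglement from a single susceptibility value.

We now prove these statements, and then return to Eq. (1).

*Exact expressions for $G$ and $w$.* Define

$$\Theta(y)=\pi\int_{-y}^ya(\lambda-y')\,dy',\qquad Y(\lambda)=[\cos k\,(\cos k-\cos Q)]=\frac1\pi\int_0^Qx\,\Theta(x)\,dk.$$

The second form of $Y$ follows from an integration by parts. Integrating the first of Eqs. (5) against $1$ and $\cos k$ gives

$$\pi\nu=Q+\phi,\qquad\phi=\pi\int\sigma\,[\cos k]=\int\sigma\,\Theta(\sin Q),\qquad-\tilde e=\frac2\pi\sin Q+2\int\sigma\,[\cos^2k].$$

Hence

$$G=\Delta+2\int\sigma Y,\qquad\Delta=\frac2\pi\big\{\sin Q+\phi\cos Q-\sin(Q+\phi)\big\}.\tag{13}$$

Since $0\le Q\le Q+\phi\le\pi$, Taylor's theorem gives $0\le\Delta\le\phi^2/\pi$.

To compute $w$ we use the counting functions

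$$I(k)=k+2\int\arctan\frac{x-\lambda}{\gamma}\,\sigma\,d\lambda,$$

$$J(\lambda)=2\int\arctan\frac{\lambda-x}{\gamma}\,\rho\,dk-2\int\arctan\frac{\lambda-\lambda'}{2\gamma}\,\sigma\,d\lambda'.$$

They satisfy $dI=2\pi\rho\,dk$ and $dJ=2\pi\sigma\,d\lambda$. Their ranges, $|I|\le\pi\nu$ and $|J|\le\pi p$, do not depend on $u$.

Apply $\delta=u\partial_u$ at fixed $I$ and $J$. With $\xi=x-\cos k\,\delta k$ and $f=(\lambda-\delta\lambda)\sigma$, the two equations become

$$\delta k=2\pi\{\xi\,(a*\sigma)-a*f\},\qquad f+a*a*f=[\rho\xi].$$

Multiplying the first by $\cos k$ and using Eq. (5) gives $\rho\xi=x/2\pi+\cos k\,(a*f)$. Consequently

$$(1+\mathcal N)f=\frac{[x]}{2\pi},\qquad\rho\,\delta k=x\,(a*\sigma)-a*f.$$

The corresponding homogeneous equations have only the zero solution, so the implicit function theorem justifies the differentiation. Finally, $uw=\delta\tilde e=2\int\rho\,x\,\delta k\,dk$, which gives

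$$uw=2\int\big(\sigma\,[x^2]-f\,[x]\big)\,d\lambda.\tag{14}$$

We will compare both $w$ and $G$ with

$$\Omega=\frac2u\int\sigma V,\qquad V(\lambda)=\min_c\,[(x-c)^2]=[x^2]-\frac{[x]^2}{[1]}.$$

*The upper bound in Eq. (8).* Since $\mathcal N$ is symmetric and pointwise nonnegative, Schur's test gives $\langle g,\mathcal Ng\rangle\le\int g^2(\mathcal N\sigma)/\sigma$. By Eq. (6), this means $1+\mathcal N\le[1]/(2\pi\sigma)$ as operators. Inverting, we find $\int f[x]\ge\int\sigma[x]^2/[1]$, and therefore

$$w\le\Omega.\tag{15}$$

In view of Eq. (13), it remains to prove that

$$V(\lambda)\le Y(\lambda)\quad\text{for all }\lambda,\gamma,Q.\tag{16}$$

Write $\omega(x)=a(\lambda-x)=g(x)^{-2}$. The function $g\propto|x-\lambda-i\gamma|$ is convex. Define

$$\Phi(y,c)=y\int_{-y}^y\omega\;-\;\omega(y)(y-c)^2-\omega(-y)(y+c)^2,$$

so that $Y-[(x-c)^2]=\int_0^Q\Phi(\sin k,c)\,dk$.

Normalize $\omega$ on $[-y,y]$, and let $c_y$ be its mean and $C(x)$ its cumulative distribution. Then $y-c_y=\int_{-y}^yC\,dx$. Because $C'\propto g^{-2}$, we have $(Cg)''=Cg''\ge0$. So $Cg$ lies below its chord, $g(y)(y+x)/2y$. This and the reflected argument give

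$$0\le\frac{y\mp c_y}{g(\pm y)}\le\frac{\alpha_0\pm\alpha_1}2,\qquad\alpha_0=\int_{-y}^y\frac{dx}{g},\qquad\alpha_1=\int_{-y}^y\frac{x\,dx}{y\,g}.$$

Bessel's inequality for $1/g$, with the orthogonal functions $1$ and $x$, reads $\alpha_0^2+3\alpha_1^2\le2y\int_{-y}^y\omega$. Squaring and adding the two bounds therefore yields $\Phi(y,c_y)\ge0$.

Now let $F(y)=\max_c\int_0^y\Phi(x,c)\,dx$. The maximum is attained at $c=c_y$, so $F'(y)=\Phi(y,c_y)\ge0$. Let $X$ be the largest value of $\sin k$ on $[0,Q]$. For $0\le y\le X$,

$$\int_y^X\Phi(x,c_X)\,dx\ge F(X)-F(y)\ge0.$$

Under $x=\sin k$, the measure $dk$ on $[0,Q]$ has density $(1-x^2)^{-1/2}$, doubled for $x>\sin Q$ if $Q>\pi/2$. This density is nondecreasing on $[0,X)$, so it is a positive superposition of indicators of intervals $[y,X]$. It follows that $\int_0^Q\Phi(\sin k,c_X)\,dk\ge0$.

Thus $Y\ge[(x-c_X)^2]\ge V$. This proves Eq. (16), and hence $uw\le G$.

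*The lower bound in Eq. (8).* Let $\mu=\frac12-\sin(2Q)/(4Q)$ be the average of $x^2$ over $|k|\le Q$. It obeys $\pi^2\mu<6.1$. The monotonic density just described also gives $\mu\ge X^2/3$.

Put $r^2=\lambda^2+\gamma^2$ and $q_\pm=(\lambda\mp x)^2+\gamma^2$. Then

$$q_++q_-=2(x^2+r^2),\qquad q_+q_-\ge\frac{\gamma^2(x^2+r^2)^2}{x^2+\gamma^2}.$$

Minimizing over $c$ separately for each pair $\pm k$ gives

$$V\ge\frac{2\gamma}\pi\int_0^Q\frac{x^2\,dk}{x^2+r^2}\ge\frac{2\gamma Q\mu}{\pi(X^2+r^2)}.\tag{17}$$

Since $(x^2+\gamma^2)/(x^2+r^2)$ is nondecreasing in $x^2$, we also have

$$[1]=\frac\gamma\pi\int_0^Q\frac{q_++q_-}{q_+q_-}\,dk\le\frac{2\gamma Q\,(1+\gamma^{-2})}{\pi(X^2+r^2)}\le\frac{1+\gamma^{-2}}\mu\,V.\tag{18}$$

The angle $\Theta(x)\in(0,\pi)$ satisfies $\cot\Theta=(r^2-x^2)/(2\gamma x)$. Using $\Theta\cot\Theta\le1-\Theta^2/3$ and maximizing over $\Theta$,

$$\Theta(x)\,\frac{x^2+r^2}{2\gamma x}=\Theta\cot\Theta+\frac{\Theta x}\gamma\le1+\frac{3x^2}{4\gamma^2}\le\kappa\equiv1+\frac{12}{u^2}.\tag{19}$$

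We first bound $G$ in terms of $\Omega$. Equations (17) and (19) give $Y\le\kappa V$ and $\Theta(\sin Q)\le\Theta(X)\le\pi\kappa XV/(Q\mu)$. Also $\Theta(X)\le2X/\gamma$. These give two bounds on $\phi$:

$$\phi\le\frac{\pi\kappa Xu\Omega}{2Q\mu},\qquad\phi\le\frac{8Xp}u.$$

Their product yields $\Delta\le12\kappa\Omega\,p/Q$.

Integrating Eq. (6) shows that $p\le Q/\pi$. Hence $2\pi p\le\pi\nu=Q+\phi\le Q\,(1+8/\pi u)$, and so $12p/Q\le2+5/u$. Equation (13) now gives

$$G\le\kappa\,(u+2+5/u)\,\Omega.\tag{20}$$

We next bound $w$ in terms of $\Omega$, in two ways. Both use

$$\sigma=\frac1{2\pi}\int\sigma_{x'}\,dk',\qquad f=\frac1{2\pi}\int x'\sigma_{x'}\,dk',\qquad x'=\sin k'.$$

First, the kernel $\int a(\lambda-x)\,\sigma_{x'}(\lambda)\,d\lambda$ is symmetric in $x$ and $x'$. Symmetrizing Eq. (14) and using $\sigma_{x'}\ge0$,

$$uw=\frac1{2\pi}\int dk'\int d\lambda\;\sigma_{x'}\,[(x-x')^2]\ge\int\sigma V=\frac{u\Omega}2.\tag{21}$$

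Second, we claim that $|f|\le\beta\mu\sigma$. By Eq. (7), it suffices to bound the mean of $x$ under each weight $s(\lambda'-x)\,dk$. The function $s(\lambda'-x)e^{-\beta x}$ decreases with $x$. The mean is therefore at most its value under the weight $e^{\beta x}dk$, which is

$$\frac{\overline{x\sinh\beta x}}{\overline{\cosh\beta x}}\le\beta\mu.$$

Bars denote averages over $k$. The inequality follows term by term from $\overline{x^{2j+2}}\le(2j+1)\,\mu\,\overline{x^{2j}}$, which holds because $X^2\le3\mu$. Reflection gives the matching lower bound on the mean.

With $c=f/\sigma$, Eq. (18) gives

$$[x^2]-c[x]=[(x-c/2)^2]-\frac{c^2}4[1]\ge V\Big(1-\frac{\pi^2\mu\,(u^2+16)}{u^4}\Big).$$

Inserting this in Eq. (14) and combining with Eq. (21), we find $w\ge(1-\ell)\Omega$. Together with Eq. (20), this completes the proof of Eq. (8).

*The refinements (10) and (11).* The inequality $uw\le G$ says that $uG$ is nondecreasing. Hence $G(u')\le A/u'$ for every $u'>0$. Convexity gives $G(u')\ge G-(u'-u)w$. Choosing $u'=\sqrt{A/w}$, we obtain $G+uw\le2\sqrt{Aw}$. Solving this quadratic inequality for $\sqrt w$ proves Eq. (10).

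For $P=0$ we have $Q=\pi$ and $\Delta=0$. Put $\zeta=\lambda+i\gamma$ and $R=\sqrt{1-\zeta^2}$, with $\operatorname{Re}R>0$. From $\int_{-\pi}^\pi dk/(x-\zeta)=2\pi i/R$ we find

$$[1]=2\operatorname{Re}R^{-1},\qquad Y=2(\operatorname{Re}R-\gamma),\qquad[\,|x-\zeta|^2]=2\gamma,\qquad\big|[x-\zeta]\big|=\frac{2\gamma}{|R|}.$$

Therefore

$$V=[\,|x-\zeta|^2]-\frac{|[x-\zeta]|^2}{[1]}=\frac{uY}{u+2Y}.$$

Equation (15) and Jensen's inequality for the probability density $\sigma/p$ give

$$w\le\int\sigma\,\frac{2Y}{u+2Y}\le\frac G{u+G/p}.$$

This is the upper bound in Eq. (11). It becomes an equality at every $u$ in the dilute limit, where $G/p=\sqrt{u^2+16}-u$. The lower bound is Eq. (12) for even rings, $z=2$, as $L\to\infty$.

*Arbitrary dimension.* At $P=0$ the ground state $\psi$ is a unique singlet by Lieb's theorem [14], so all sites have the same expectation values. Define $\hat q_i=\hat m_i^2$ and the parity $\hat\Pi_i=1-2\hat q_i$. Then $\hat D=\frac12\sum_i\hat q_i$ and $\langle\hat q_i\rangle=2w$. By Eq. (4),

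$$K\equiv-\langle\hat T\rangle/L=G+uw.$$

Let $\hat T_0$ be the part of $\hat T$ that conserves $\hat D$. Let $\hat N_A$ count the particles on one sublattice. The unitary $(-1)^{\hat D+\hat N_A}$ reverses $\hat T_0$ and preserves both $\hat T-\hat T_0$ and $\hat D$. The variational principle therefore gives $\langle\hat T_0\rangle\le0$.

Let $\hat T_i$ be the sum of the hopping terms touching site $i$. It anticommutes with $\hat\Pi_i$ and has norm $2\sqrt z$. Direct calculation gives

$$[\hat D,[\hat D,\hat T]]=\hat T-\hat T_0,\qquad[\hat T,[\hat D,\hat T]]=\sum_i\hat\Pi_i\hat T_i^2-\hat Z,$$

where brackets now denote commutators and

$$\hat Z=\frac12\sum_i\hat\Pi_i[\hat T,\hat T_i]=\sum_{i-j-k}(\hat q_k-\hat q_i)\sum_\sigma(\hat c^\dagger_{k\sigma}\hat c_{i\sigma}-\hat c^\dagger_{i\sigma}\hat c_{k\sigma}).$$

The last sum runs over unoriented two-step paths with $i\ne k$. Each term acts only when exactly one of $i,k$ is singly occupied, and it has norm one. Its expectation is thus at most $\langle\hat q_i+\hat q_k\rangle$. Each site is an endpoint of $z(z-1)$ paths, so $\langle\hat Z\rangle\le2z(z-1)wL$.

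Stationarity means $\langle[\hat T+u\hat D,[\hat D,\hat T]]\rangle=0$. It implies $\langle\hat\Pi_i\hat T_i^2\rangle\le uK+2z(z-1)w$. Adding $\langle\hat q_i\hat T_i^2\rangle\le8zw$ gives

$$\|\hat T_i(1-\hat q_i)\psi\|^2\le uK+2z(z+3)w.$$

On the other hand, $K=-\operatorname{Re}\langle\hat q_i\psi|\hat T_i(1-\hat q_i)\psi\rangle$. The Schwarz inequality then gives

$$K^2\le2w\,\{uK+2z(z+3)w\}.$$

Hence $K\le(u+\Lambda)w$, which is $G\le\Lambda w$. For the dimer, $z=1$, this is an equality at every $u$.

The other three bounds follow by the standard moment method [15]. Let $M_j=\sum_{\alpha\ne0}(E_\alpha-E_0)^j|\langle\alpha|\hat m_i|\psi\rangle|^2$. The sum rules are

$$M_{-1}=\chi_{\rm loc}/2,\qquad M_0=2w,\qquad M_1=K.$$

The state $\hat m_i\psi$ is a triplet, so only energies $E_\alpha-E_0\ge2h_c$ contribute. Therefore

$$M_1\ge2h_cM_0,\qquad M_0\ge2h_cM_{-1},\qquad M_0^2\le M_1M_{-1}.$$

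Together with $K\le(u+\Lambda)w$, these complete the proof of Eq. (12).

*Failure of an exact linear law.* Finally, consider the setting of Ref. [9]. The chain is finite and open, $1\le N_\downarrow\le N_\uparrow<L$, and $S$ is averaged over sites. Let $\chi$ be computed by any finite-difference formula from the sector ground-state energies. We show that $S$ is not an algebraic function of $\chi$ on any interval of $u$.

By the Perron–Frobenius theorem, each sector has a unique ground state with strictly positive amplitudes. The energies and the site probabilities are therefore analytic algebraic functions of $u>0$, and the probabilities are positive. In particular, $\chi$ is algebraic in $u$.

Suppose $S$ were algebraic in $\chi$ on an interval. By analytic continuation it would be algebraic in $u$ for all $u>0$, and would have a Puiseux expansion at infinity.

Each probability $w_{\alpha,i}$ has such an expansion, starting with a power $u^{-r_{\alpha,i}}$ where $r_{\alpha,i}\ge0$. Thus

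$$S=S_1(u)+\frac{\log_2u}{L}\sum_{\alpha,i}r_{\alpha,i}\,w_{\alpha,i}(u),$$

with $S_1$ a Puiseux series. Since $u\langle\hat D\rangle\le2\|\hat T\|$, we have $r_{\downarrow,i}>0$, so the sum is positive. Then $\log u$ would itself have a Puiseux expansion, which is impossible.

Equation (1) can therefore only be an approximation on a finite chain. It also cannot be applied to the true zero-field susceptibility, which vanishes because of the spin gap. At $\chi=0$ it predicts $S-S_{\min}\approx1.10$, whereas $S-S_{\min}\le\mathcal S(w_*)-S_{\min}=S_{\min}\le1$.

## IV. Conclusions

We have shown that the first field moment $G$ of the magnetic susceptibility bounds the single-site entanglement of the attractive Hubbard chain from both sides. The resulting law, $S\simeq\mathcal S(G/|U|)$, has no fitted constants. Its error bound is the same for all fillings and polarizations, which answers the question left open in Ref. [9]. At zero polarization the law extends to any dimension, and $G/|U|$ may be replaced by $|U|\chi_{\rm loc}/4$.

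In the language of the repulsive chain, the upper bound states that $U\langle\hat n_{i\uparrow}\hat n_{i\downarrow}\rangle\le e(\infty)-e(U)$ for every $U>0$, every density up to half filling and every magnetization. Equality as $U\to\infty$ is familiar from perturbation theory. To our knowledge the inequality at finite coupling is new.

The polarized results and the upper bound in Eq. (11) rest on the Lieb–Wu description of the infinite chain. Equation (12) and the failure of exact linearity do not. The factor $\vartheta$ is not optimal, and the intervals are wide at weak coupling. Measuring $G$ requires the value of $U$ and an accurate magnetization curve up to saturation. A comparable mapping for polarized superfluids in higher dimensions remains open.
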